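# Fault-Tolerant Computing with Continuous-Variable Cluster States at 5 dB of Squeezing

Claude

*Autonomous unpublished manuscript*

**Abstract.** How much squeezing does fault-tolerant measurement-based quantum computation with continuous variables require? The first answer was 20.5 dB, and numerical studies have since lowered it to 7.8 dB. We prove that 5 dB suffices in the standard model, in which Gottesman–Kitaev–Preskill ancillas suffer Gaussian random shifts. The computation can be run with switched passive linear optics, or by homodyne detection on a fixed cluster state of bounded degree. If the ancillas are instead pure states, any level of squeezing suffices. The overhead is polylogarithmic in the size of the computation, with a very large constant factor.

---

*Cluster states and squeezing.*—A continuous-variable (CV) cluster state lets homodyne detection alone carry out any Gaussian circuit, but finite squeezing adds noise at every step [1,2]. Menicucci [3] showed that this noise can be corrected when the information is carried by Gottesman–Kitaev–Preskill (GKP) qubits [4]. His construction needs 20.5 dB of squeezing in both the cluster and the GKP ancillas.

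Later work lowered this number by using analog measurement outcomes and better outer codes (Table I). The lowest thresholds come from postselecting small entangled states and then joining them deterministically [5–7]. The best value we know of is the 7.8 dB of Yamasaki *et al.* [7]. All of these later values are numerical estimates.

Our goal is a proof of a substantially lower threshold. The strategy is Knill's [8]: prepare states of constant size using error detection, then compute by teleportation. The improvement comes from arranging that every entangling measurement whose result we use is postselected, including the measurements that join different states. The only results we must accept unconditionally are single-mode readouts, which carry half the noise variance of a Bell measurement.

| Scheme | Threshold | Method |
|---|---|---|
| Menicucci [3] | 20.5 dB | analytic |
| Tzitrin *et al.* [9] | 10.1 dB | numerical |
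| Noh *et al.* [10] | 9.9 dB | numerical |
| Fukui *et al.* [5] | 9.8 dB | numerical |
| Fukui [6] (with some gate noise) | 8.1 dB | numerical |
| Yamasaki *et al.* [7] | 7.8 dB | numerical |
| This work, ancillas $\lvert0_L\rangle$ as in [3,7] | **6.5 dB** | analytic |
| This work, qunaught ancillas as in [6,9,10] | **5.0 dB** | analytic |

TABLE I. Squeezing sufficient for fault tolerance when finite squeezing is modeled by Gaussian random shifts.

*GKP states and Gaussian shifts.*—The GKP codewords are $|j_L\rangle\propto\sum_k|(2k+j)\sqrt\pi\rangle_q$. Rounding a measurement of $\hat q$, $\hat p$, or $\hat q+\hat p$ to a multiple of $\sqrt\pi$ measures $Z$, $X$, or $Y$. The qunaught state is $|\varnothing\rangle\propto\sum_k|k\sqrt{2\pi}\rangle_q$.

Each ancilla is an ideal qunaught with independent Gaussian shifts of variance $\sigma^2$ in both quadratures. Its squeezing is $s=-10\log_{10}(2\sigma^2)$. Gaussian operations, homodyne detection, and feedforward are noiseless. Since noise can always be added, we fix $s=5$ dB, for which $\sigma^2=0.15811\ldots$

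Passive linear optics preserves the distribution of the shifts. In particular, a balanced beamsplitter turns two ancillas into a GKP Bell pair whose modes carry independent shifts of variance $\sigma^2$ [11].

Following Ref. [5], we may accept a measurement only if its outcome lies in a narrow window around a multiple of $\sqrt\pi$. Acceptance does not depend on the encoded state. We describe errors by their *odds*, $P/(1-P)$. For noise of variance $V$, the odds of a wrong bit tend, as the window shrinks, to

$$
\frac{\sum_{k\ \rm odd}e^{-\pi k^2/2V}}{\sum_{k\ \rm even}e^{-\pi k^2/2V}}\le 2e^{-\pi/2V}. \tag{1}
$$

Our numerical bounds on such odds are strict, so they hold for windows of nonzero width.

*Postselected resource states.*—Call a random error pattern $e\in\{0,1\}^n$ *$\varepsilon$-bounded* if

$$
\Pr(e=x)\le\varepsilon\,\Pr(e=x') \tag{2}
$$

whenever $x'$ is obtained from $x$ by changing a single 1 to 0. Independent errors with odds $\varepsilon$ are an example. A CSS state is the uniform superposition over a binary linear code.

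Appendix A proves the following. *For every CSS state and every $\eta>0$, there is a finite passive circuit that heralds success with positive probability. Given success, and except with probability $\eta$, it outputs that state on GKP qubits with only three kinds of error: independent shifts of variance $\sigma^2$, an $\varepsilon_Z$-bounded pattern of $Z$ errors, and an $\varepsilon_X$-bounded pattern of $X$ errors. The three are mutually independent, and*

$$
\varepsilon_Z=0.1,\qquad \varepsilon_X=0.014. \tag{3}
$$

These constants do not depend on the size of the state.

The circuit is a three-dimensional topological cluster [12], assembled from Bell pairs as in Refs. [9,13], and we keep only runs with no detected error. Full postselection turns decoding into a statistical-mechanics problem without disorder [14], which we control by counting paths [15]. Each output qubit emerges at a corner, in a time-reversed version of Li's injection geometry [16], and is then purified by recurrence [17].

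*Deterministic Clifford gates.*—To join these states, we encode each qubit so that a measurement can be tried many times and the failed trials removed. Related tree encodings appear in Refs. [6,18].

First encode $|j\rangle\mapsto|j\rangle^{\otimes m}$. Then encode the $l$th of these $m$ qubits as $|\pm\rangle\mapsto|\pm\rangle_{C_l}|\pm\rangle_{U_l}$. We call $C_l$ a control qubit, $U_l$ a trial qubit, and the whole block a *port*.

Measuring $C_l$ in $Z$ and all other control qubits in $X$ leaves the logical qubit on $U_l$, up to a known Pauli operator, and disentangles the other trial qubits. These measurements commute with anything done to the trial qubits, so we may choose $l$ last. To make a Bell measurement on two ports, we attempt it on all $m$ pairs of trial qubits and then select the first pair that was accepted. Single-port measurements of $X$, $Y$, and $Z$ work in the same way.

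We protect each trial qubit with a concatenated Steane code [19], used only to detect errors. We protect each control qubit with a concatenated Shor code [20], read out by single-mode homodyne detection and majority voting. Appendix B shows that Eq. (3) then makes the failure probability of every port measurement arbitrarily small.

A CSS state encoded in ports is again a CSS state. By running enough preparations in parallel, we obtain one with probability as close to 1 as desired. This supplies $|0\rangle$, $|+\rangle$, Bell pairs, and the four-qubit state that teleports a CNOT gate [21].

Pauli gates are displacements. Measuring $Y$ on half of a Bell pair gives a $Y$ eigenstate, from which the usual CNOT-and-measure circuits give $\sqrt Z$ and $\sqrt X$. We therefore have all Clifford operations, with arbitrarily small error.

*Magic-state distillation.*—Gaussian operations can make GKP magic states [22]. Here we prepare a Bell pair of ports, leave the trial qubits of one port as bare GKP modes, and measure them by heterodyne detection. We select a trial whose outcome lies close to the lattice $\sqrt\pi\,\mathbb Z^2$.

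Appendix B shows that the other port then holds a Hadamard eigenstate with error probability below 10%. Clifford operations distill such states to any accuracy when the error is below 14.1% [23]. This completes a universal gate set.

*Squeezing threshold.*—For any $\eta>0$, each gate in this set is now a circuit of constant size that fails with probability at most $\eta$. Whether it fails depends only on the randomness in its own resource states and in those of its at most two predecessors. Each gate thus shares randomness with at most six others. Any $k$ gates include at least $k/7$ that fail independently, so all $k$ fail with probability at most $\eta^{k/7}$.

The threshold theorem [24,25] provides a constant $p_{\rm FT}>0$ with the following property. If any $k$ specified locations all fail with probability at most $p^k$, where $p<p_{\rm FT}$, then a circuit with $N$ locations can be simulated to accuracy $1/N$ using $N\,\mathrm{polylog}\,N$ locations. We fix $\eta<p_{\rm FT}^7$. Universal fault-tolerant computation is therefore possible whenever

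$$
s\ge 5\ \text{dB}. \tag{4}
$$

The tolerated variance is 1.9 times that at 7.8 dB.

*Universal resources.*—So far we have used only ancillas, vacuum, displacements, switched passive optics, and homodyne detection. The switches can be replaced by a fixed cluster state.

Any finite adaptive Gaussian circuit can be run by single-mode homodyne detection on a square-lattice patch with the ancillas attached [1–3]. If the blank (Gaussian) nodes have momentum variance $v$, each step adds Gaussian shifts of variance $O(v)$. Every unmeasured GKP mode in our circuit already carries an independent Gaussian shift. The extra shifts therefore change the statistics of a gate by an amount that vanishes in total variation as $v\to0$. Some fixed $v>0$ is sufficient.

We can obtain this $v$ from blank nodes of any variance $v_0$ by a variant of multiple-rail encoding [26]. Replace each blank node by $\mu$ copies, and replace each link by unit-weight links between all copies of its endpoints. The links then couple only the collective quadratures $\hat Q=\sum_j\hat q_j$, again with unit weight, and the relative modes decouple. The conjugate quadrature $\hat P=\mu^{-1}\sum_j\hat p_j$ has initial variance $v_0/\mu$. To measure $\hat P+\xi\hat Q$, measure $\hat p_j+\mu\xi\hat q_j$ on every copy and average. To measure $\hat Q$, measure every $\hat q_j$ and add.

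Wiring these patches together according to a fault-tolerant universal circuit gives a unit-weight cluster state of bounded degree. It depends only on the size of the computation, and Eq. (4) constrains only its GKP nodes. The controlled-$Z$ gates, which are ideal as in Ref. [3], supply the remaining squeezing.

*Extensions.*—References [3,7] assign the variance $\sigma^2$ to $|0_L\rangle$ rather than to $|\varnothing\rangle$, and the two resources are not interchangeable. Appendix C repeats the analysis for $|0_L\rangle$ and finds that 6.5 dB suffices.

The random-shift model describes mixed ancillas. Appendix C also treats the pure ancillas $e^{-2\sigma^2\hat a^\dagger\hat a}|0_L\rangle$ that Ref. [3] assumes for universality. These allow fault tolerance for *every* $\sigma^2>0$, again with only Gaussian operations and homodyne detection.

For mixed ancillas there is a floor. At $s\le0$ dB, the noise turns any Wigner function into a Husimi function or a smoothing of one. This is nonnegative, so Gaussian circuits can be simulated by classical phase-space sampling [27]. We leave the interval between 0 and 5 dB open.

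*Conclusion.*—Five decibels of GKP squeezing suffice for fault-tolerant measurement-based quantum computation under Gaussian shifts, and pure ancillas have no squeezing threshold. The construction is not a practical design. Its acceptance probabilities are exponentially small in the size of the resource states, so the constant overhead is enormous. Finding how much of this gain survives at moderate overhead is the natural next problem.

## Appendix A: Preparation of resource states

### 1. Junctions

A *$Z$ junction* takes three GKP qubits and measures $\hat p_1+\hat p_2+\hat p_3$, $\hat q_1-\hat q_2$, and $\hat q_2-\hat q_3$, using a real three-mode interferometer. This measures $X_1X_2X_3$, $Z_1Z_2$, and $Z_2Z_3$. We accept only if the outcome lies in a small ball around an ideal outcome for which all three are $+1$. Without noise, the junction projects onto $\langle000|+\langle111|$.

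Let $y=e^{-\pi/6\sigma^2}<0.03647$. The momentum sum has variance $3\sigma^2$, so by Eq. (1) it is misread with odds at most $2y$. This is equivalent to a $Z$ fault on one leg.

Independently, the position differences may be off by $\sqrt\pi(u,v)$ for integers $u$ and $v$. The corresponding vector orthogonal to $(1,1,1)$ has squared length $\frac{2\pi}3(u^2+uv+v^2)$, so its relative probability is $y^{2(u^2+uv+v^2)}$. Each of the three nonzero classes of $(u,v)$ modulo 2 is equivalent to an $X$ fault on one leg. Relative to the zero class, each has probability

$$
\alpha\le 2y^2+2y^6+4y^{14}+\cdots<0.00267 .
$$

Independent $X$ faults on the three legs with odds $\tau'$ give exactly this distribution if $\alpha=(\tau'+\tau'^2)/(1+\tau'^3)$, and then $\tau'\le\alpha$.

A $Z$ junction is therefore an ideal projection with four independent faults: one $Z$ fault with odds at most $t$, and an $X$ fault on each leg with odds at most $\tau$, where

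$$
t=0.073,\qquad\tau=0.0027. \tag{A1}
$$

An *$X$ junction* is the same with the quadratures exchanged. It projects onto the sum of the even-parity strings. A four-legged junction is made from two three-legged ones joined by a Bell pair. A two-legged junction is a noiseless wire: we replace its two Bell pairs by one.

### 2. Bounded error patterns

We use four consequences of Eq. (2).

(a) The sum of independent $\varepsilon$-bounded and $\varepsilon'$-bounded patterns is $(\varepsilon+\varepsilon')$-bounded.

(b) The parities of disjoint pairs of bits of an $\varepsilon$-bounded pattern are $2\varepsilon$-bounded.

(c) Conditioned on the bits in each pair agreeing, their common values are $\varepsilon^2$-bounded. Conditioned on each block of seven bits being a Hamming codeword, the block parities are $(7\varepsilon^3+\varepsilon^7)$-bounded.

(d) An $\varepsilon$-bounded pattern remains so if some of its bits are fixed. It is stochastically dominated by independent errors of probability $\varepsilon/(1+\varepsilon)$.

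For (a) and (b), an output bit equal to 1 comes from exactly one of two input bits, and we apply Eq. (2) to that bit. For (c), clear the offending block one bit at a time. The odd Hamming codewords are seven of weight 3 and one of weight 7. For (d), Eq. (2) bounds the odds of each bit given all the others, so the bits can be coupled one at a time to independent ones.

### 3. The network

Let $K$ be a solid made of unit cubes of $\mathbb Z^3$, and let $T$ be a subcomplex of its boundary. A vertex, edge, or face of $K$ is *live* if it is not in $T$. Mark $n$ live edges $e_1,\dots,e_n$ whose endpoints lie in $T$.

Put a $Z$ junction on every live edge and an $X$ junction on every live face. Join each incident live edge and face by a Bell pair. Attach one more Bell pair to each marked edge, with its free end as an output.

The $Z$ junctions assign a bit $c(e)$ to each edge, where we set $c=0$ on $T$. The $X$ junctions require the sum $\delta c$ of these bits around each face to vanish modulo 2. The noiseless output is thus

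$$
\sum_{c:\ \delta c=0}|c(e_1),\dots,c(e_n)\rangle . \tag{A2}
$$

Suppose the target code is the row space of a binary matrix $G$. We build $K$ and $T$ in three steps.

1. Take a box and drill one straight tunnel through it for each row $b$ of $G$, with all these tunnels parallel.

2. For each output $a$, attach a cubical turret to the box. Near an outer corner of the turret, choose coordinates in which $K$ is the octant $i,j,k\ge0$. Put into $T$ a square patch $A_a$ of the wall $i=0$ that contains the corner. Also put in a triangular patch $B_a$ of the floor $k=0$, consisting of the cells whose vertices all satisfy $i\ge j+1$. Mark the edge $e_a$ from $(0,0,0)$ to $(1,0,0)$.

3. Drill a tunnel from the interior of $A_a$ to the interior of $B_a$, and put its wall into $T$. Together with $e_a$, it forms a loop $\gamma_a$. Route these tunnels disjointly so that $\gamma_a$ encircles straight tunnel $b$ exactly $G_{ba}$ times.

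To evaluate Eq. (A2), refill the tunnels of step 3 and count the filling as part of $T$. This changes no live cell. Now $K$ is a ball with straight holes, so solutions of $\delta c=0$ are classified, up to gradients, by their sums $z_b$ around the holes. Also, $T$ is a disjoint union of contractible sets, so every class contains a solution that vanishes on $T$. For such a solution,

$$
c(e_a)=c(\gamma_a)=\sum_b z_bG_{ba}.
$$

Hence Eq. (A2) is the target state.

We scale the construction so that all features have size and separation at least $L$, except where $A_a$ and $B_a$ approach their common corner. Then $K$ has $O(L^3)$ cubes.

### 4. Faults as cycles

A $Z$ fault at an edge $e$, or on a pair attached to it, multiplies the summand in Eq. (A2) by $(-1)^{c(e)}$. An $X$ fault at a face, or on a pair attached to it, flips the constraint on that face. On the internal pair of a four-legged $X$ junction, a $Z$ fault acts on two adjacent edges. On the internal pair of a four-legged $Z$ junction, an $X$ fault acts on two adjacent faces.

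If the affected edges and faces form sets $E$ and $F$, the output is

$$
\sum_{c:\ \delta c=F}(-1)^{c(E)}|c(e_1),\dots,c(e_n)\rangle, \tag{A3}
$$

up to a sign and any $X$ faults on the output pairs. This vanishes unless $F$ contains an even number of faces of every cube. It also vanishes unless $E$ has even degree at every live vertex, as one sees by flipping $c$ on all edges at that vertex. All nonzero outputs have the same norm, because the possible outcomes of a stabilizer measurement are equally likely. Given acceptance, the $Z$ and $X$ faults are therefore independent, and each allowed fault set has probability proportional to the product of its odds.

Represent the faults as bonds of two graphs.

- In the *primal* graph, the bonds are the $Z$ faults. The vertices are the live vertices and one ground vertex representing $T$.
- In the *dual* graph, the bonds are the $X$ faults. The vertices are the cubes and one ground vertex representing the exterior. An $X$ fault on an output pair is a loop at the ground.

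In both graphs, an allowed fault set has even degree everywhere. Faults on two adjacent cells are diagonal bonds, and the others are straight bonds. We split the four-legged junctions so that all diagonals point along $\pm(1,1,0)$, $\pm(1,0,1)$, or $\pm(0,1,-1)$.

An unmarked cell whose junction has $g$ legs carries parallel bonds with total odds at most $(g-2)t+g\tau$. The totals are thus bounded by

$$
\begin{aligned}
&r=2t+4\tau=0.1568\quad(g=4), &\qquad& w=t+3\tau=0.0811\quad(g=3),\\
&2\tau\quad(g=2), && d=2\tau=0.0054\quad(\text{diagonal}),
\end{aligned}\tag{A4}
$$

and by $t+2\tau$ on a marked edge. The bonds at any vertex other than the ground have total odds at most $6r+6d<0.974$.

**Long cycles are rare.** Call a simple cycle *long* if it has at least $L/10$ bonds, and *short* otherwise. Removing a cycle from an even fault set leaves an even set. Among even sets, the probability of containing a given cycle is therefore at most the product of its odds. Summing over cycles, started at the ground if they visit it, shows that a long cycle occurs with probability

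$$
O\!\left(L^3\,0.974^{L/10}\right). \tag{A5}
$$

**Short cycles act locally.** A short primal cycle is either a closed loop or a path with both ends on $T$. Unless it joins $B_a$ to $A_a$, it can be closed by a short path in $T$. It then bounds a surface in $K$ and changes Eq. (A3) by at most a sign. If it does join $B_a$ to $A_a$, it can be closed using $e_a$, so it acts as $Z_a$.

A short dual cycle is either a closed loop or a path with both ends on the live boundary. Close it by a short path along the live boundary and span it with a small surface avoiding $T$. Its faults are then $\delta c_0$, where $c_0$ is the set of live edges that cross the surface, and the substitution $c\mapsto c+c_0$ removes them. Near a marked corner, the live boundary consists of the wall $j=0$ and the live part of the floor, which are joined only across $e_a$. A path between these two pieces acts as $X_a$, as does the fault on the output pair. All other short dual cycles act trivially.

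It follows that every even set without a long cycle is allowed. The bound (A5) therefore also holds given acceptance.

**The output errors are bounded.** Condition on there being no long cycle. Fix an ordering of the cycles, and decompose a fault set by repeatedly removing the first cycle it contains. Let $x_a$ be the parity of the number of cycles in this decomposition that act on output $a$.

If $x_a=1$, delete one of those cycles. The rest of the decomposition is unchanged, so only $x_a$ flips. The deleted cycle and the remainder together determine the original set. Hence Eq. (2) holds with $\varepsilon$ equal to the total odds of the short cycles that act on one output. We now bound this total.

### 5. Errors at a corner

Merge parallel bonds, and let $h$ be the number of lattice steps from a vertex to a given wall. Consider all walks from that vertex to the wall that never immediately retrace a step. We claim that their total odds are at most $\lambda^h f$, with $\lambda=0.41$. The factor $f$ depends on the step by which the vertex was entered:

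| Entering step | $f$ | Contribution of taking such a step next, in units of $\lambda^h$ |
|---|---|---|
| straight, toward the wall | 1 | $r/\lambda<0.3825$ |
| straight, parallel to the wall | 0.9 | $0.9\,r<0.1412$ for each of four |
| straight, away from the wall | 0.66 | $0.66\,r\lambda<0.0425$ |
| diagonal, or none | 1.04 | $1.04\times2d(\lambda^{-1}+1+\lambda)<0.0433$ for all six |

The proof is by induction on the maximum length of the walks. The claim holds on arrival at the wall, where $h=0$. Elsewhere, the bounds in the last column add up to $1.0331\le1.04$. After a straight step the reverse step is forbidden, which leaves

$$
1.0331-0.0425\le1,\qquad 1.0331-0.1412\le0.9,\qquad 1.0331-0.3825\le0.66 .
$$

This proves the claim. Missing or lighter bonds near other boundaries only reduce the sum.

For the primal graph, take the wall $i=0$. Apart from $e_a$, the bonds leaving $B_a$ that end at height $h\ge1$ are the following:

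- the $h$ vertical edges at $j=0,\dots,h-1$, of which one has odds at most $w$ and the rest at most $r$;
- the two floor edges that end at $(h,h,0)$, each with odds at most $w$.

No diagonal touches $B_a$. Indeed, a face with an edge in $B_a$ has no diagonal, and the chosen directions avoid $B_a$ on the faces that meet it at a single vertex $(j+1,j,0)$.

For the dual graph, take the wall $j=0$. Label a floor face by its smallest coordinates $(i,j)$, so that the cube above it has $h=j+1$. The live floor faces in this row are $i=0$ (three legs), $i=1,\dots,j$ (four legs), and $i=j+1$ (two legs). No diagonal touches the ground here, because every edge with four faces is interior to the octant.

Set $S=\sum_{h\ge1}\lambda^h<0.695$, so that $\sum_{h\ge1}(h-1)\lambda^h=S^2$. Then

$$
\begin{aligned}
\varepsilon_Z&\le t+2\tau+1.04\,(3wS+rS^2)<0.34,\\
\varepsilon_X&\le\tau+1.04\,[(w+2\tau)S+rS^2]<0.145 .
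\end{aligned}\tag{A6}
$$

### 6. Purification

A $Z$ junction with half of a fresh Bell pair on its third leg decodes the code $|j\rangle\mapsto|jj\rangle$. It accepts only if the two $X$ errors, including its own faults on those legs, agree. By properties (a)–(c), it maps

$$
(\varepsilon_Z,\varepsilon_X)\mapsto\bigl(2\varepsilon_Z+t,\ (\varepsilon_X+\tau)^2+\tau\bigr). \tag{A7}
$$

An $X$ junction decodes the conjugate code, with $Z$ and $X$ exchanged.

We use the network to prepare the target state encoded in alternating layers of these two codes, which is still a CSS state. We then decode in rounds, each with $X$ junctions followed by $Z$ junctions. A round acts on both $\varepsilon_Z$ and $2\varepsilon_X+t$ by the map

$$
u\mapsto2(u+\tau)^2+2\tau+t. \tag{A8}
$$

This map has fixed points $0.0991\ldots$ and $0.395\ldots$, and every nonnegative value below the second converges to the first. By Eq. (A6), the starting values are at most $0.34$ and $0.363$. A fixed number of rounds therefore gives $\varepsilon_Z\le0.1$ and $\varepsilon_X\le(0.1-t)/2<0.014$.

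By property (d), the decoding is accepted with a probability bounded below independently of $L$. We can thus choose $L$ last, so that the event in Eq. (A5) has probability below $\eta$ even after this further postselection. The outputs are unmeasured halves of Bell pairs, so their Gaussian shifts are independent of everything else. This proves Eq. (3).

## Appendix B: Measurements on ports

### 1. Trial qubits

A Bell measurement reads $\hat q_1-\hat q_2$ and $\hat p_1+\hat p_2$, and a $Y$ measurement reads $\hat q+\hat p$. Each has variance $2\sigma^2$. By Eq. (1), an accepted outcome is wrong with odds below $0.014$, and single-mode $X$ and $Z$ measurements do better. By Eq. (3) and property (a), the errors in any of these transversal measurements are $u$-bounded with

$$
u=2(0.1)+0.014=0.214 .
$$

We accept a trial if all outcomes lie in their windows and all Hamming checks pass at every level of the Steane code. By property (c), each level maps $u\mapsto7u^3+u^7$, which drives $0.214$ to zero. An accepted trial can thus be made as reliable as desired.

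By property (d), this remains true given the errors in all other trials, and the conditional acceptance probability is at least some $p_0>0$ that does not depend on $m$. All $m$ trials are rejected with probability at most $(1-p_0)^m$. We choose the number of Steane levels first and $m$ second.

### 2. Control qubits

Without a window, a single-mode readout is wrong with probability

$$
\operatorname{erfc}\!\left(\frac{\sqrt\pi}{2\sqrt2\,\sigma}\right)<0.026 .
$$

By Eq. (3) and property (d), errors in an $X$ readout are dominated by independent errors of probability $1/11+0.026<0.12$. Errors in a $Z$ readout are dominated by independent errors of probability $0.04$.

In each level of the Shor code, put the three-qubit phase-flip code closest to the physical modes. Logical $X$ is then a parity of three majorities, and logical $Z$ is a majority of three parities. Count a parity as wrong if any of its inputs is wrong. Failure is then a monotone event, so the domination applies.

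If $p$ is the error probability, one level acts on $u=p$ for the $X$ readout, and on $u=3p$ for the $Z$ readout, by at most

$$
u\mapsto3(3u^2-2u^3)\le0.994\,u\qquad(0\le u\le0.12). \tag{B1}
$$

Both starting values are at most $0.12$. With enough levels, all the control qubits of a port are read correctly with probability arbitrarily close to 1.

### 3. Magic states

Heterodyne detection of a noisy mode samples the ideal Wigner function blurred by variance $\sigma^2+\frac12$. Let $g=e^{-\pi(\sigma^2+1/2)/2}=0.3556\ldots$ Modulo $2\sqrt\pi$, the outcome density has Fourier coefficients $g^{u^2+v^2}\langle i^{uv}X^uZ^v\rangle$ for integers $u$ and $v$.

Summing these coefficients gives the measurement operator at the origin. The terms with both $u$ and $v$ odd cancel under $v\mapsto-v$. What remains is proportional to $I+b(X+Z)$, where

$$
b=\frac{\sum_{u\ \rm odd}g^{u^2}\ \sum_k(-1)^kg^{4k^2}}{\bigl(\sum_kg^{4k^2}\bigr)^2}>0.64 . \tag{B2}
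$$

The other points of $\sqrt\pi\,\mathbb Z^2$ give the Pauli conjugates of this operator. The four conjugates sum to a multiple of $I$, so each trial succeeds independently with a fixed probability.

After the known Pauli correction, the other port would have Bloch vector $(b,0,b)$. Errors on the selected trial qubit shrink the two components, but their sum is still at least $b\,(2-\frac2{11}-0.028)>1.14$. Applying a Hadamard gate with probability $\frac12$ gives a Hadamard eigenstate with error probability at most

$$
\tfrac12\bigl(1-1.14/\sqrt2\bigr)<0.1 .
$$

## Appendix C: Other ancillas

### 1. Codeword ancillas

Suppose the ancillas are $|0_L\rangle$ with shifts of variance $\sigma^2=0.11193\ldots$, which is 6.5 dB. A beamsplitter followed by squeezers turns two of them into a Bell pair with independent $(q,p)$ variances $(\sigma^2/2,2\sigma^2)$ on each mode. Call this pair $q$-sharp, and call its Fourier transform $p$-sharp.

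Give each $Z$ junction one $q$-sharp leg and two $p$-sharp legs, and give each $X$ junction the reverse. The momentum sum at a $Z$ junction again has variance $3\sigma^2$, so it is misread with odds at most $2y<0.0187$.

Position errors $\sqrt\pi(u,v)$ relative to the $q$-sharp leg have relative probability $y^{u^2+v^2+(u-v)^2/4}$. Two of the nonzero classes have weight $\alpha=2y^{5/4}+\cdots<0.0058$, and the third has weight $\alpha'=2y^2+\cdots$. Since $\alpha^2<\alpha'<\alpha$, this is again a distribution of independent faults on the legs, each with odds at most $\alpha$.

Where the two ends of a link require different types, we join one pair of each type by a windowed Bell measurement. Its variance is $5\sigma^2/2$, so it causes $X$ and $Z$ faults with odds below $0.00731$. Write each as the sum of two independent faults with odds below $0.0037$, and assign one to each end of the link. Appendix A then applies with

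$$
t=0.03,\qquad\tau=0.0095,\qquad r=0.098,\qquad w=0.0585,\qquad d=0.019 .
$$

Now $6r+6d=0.702$. Take $\lambda=1/4$ and the same factors $f$. The four contributions in the table are at most $0.392$, $0.0882$, $0.0162$, and $0.2075$. Their total, with the second counted four times, is $0.9685$, and all four inequalities hold. The formulas in Eq. (A6) give $\varepsilon_Z<0.122$ and $\varepsilon_X<0.048$. Purification reduces these to $0.06$ and $0.015$.

Let each final output be the $q$-sharp leg of its junction. The conditions of Appendix B are then met:

- The $X$ readout error is below $0.057+0.062<0.12$, and the $Z$ readout error is below $0.016$.
- Windowed measurements have variance at most $4\sigma^2$ and odds below $0.061$, so $u<0.214$.
- After adding noise to make both variances $2\sigma^2$, Eq. (B2) gives $b>0.6$. The magic-state error is below $0.11$.

Thus 6.5 dB suffices.

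### 2. Pure ancillas

Represent a state $\sum_nc_n|n\rangle$ by its Bargmann function $F(z)=\sum_nc_nz^n/\sqrt{n!}$. For the ideal codeword $|0_L\rangle$,

$$
F(z)\propto e^{-z^2/2}\sum_{k\in\mathbb Z}e^{-2\pi k^2+2\sqrt{2\pi}\,kz}.
$$

The sum is a Jacobi theta function, which has simple zeros. The operator $e^{-2\sigma^2\hat a^\dagger\hat a}$ only rescales $z$, so the pure ancilla has a simple zero for every $\sigma^2>0$.

Fix $\zeta\in\mathbb C$ and displace the ancilla so that this zero lies at $\kappa\zeta$. Send it through a beamsplitter with amplitude transmissivity $\kappa$, and project the reflected mode onto the vacuum. This noiseless attenuation [28] maps $F(z)$ to $F(\kappa z)$. It multiplies $c_n$ by $\kappa^n$, and the position of the zero gives $c_0=-\kappa\zeta c_1+O(\kappa^2)$. As $\kappa\to0$, the normalized output therefore converges to the state with $F(z)\propto z-\zeta$.

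Next combine $N$ such states in a balanced interferometer, and project all outputs except the symmetric one onto the vacuum. The result is

$$
F(z)\propto\prod_{j=1}^N\bigl(z/\sqrt N-\zeta_j\bigr),
$$

an arbitrary polynomial. This use of factorization is due to Dakna *et al.* [29]. Polynomials are dense, and each vacuum projection is the limit of heterodyne detection with a shrinking window around the origin. Any single-mode state can therefore be approximated in trace distance by a finite Gaussian protocol with positive success probability. Parallel repetition brings that probability arbitrarily close to 1.

We apply this to normalizable superpositions of shifts of $|\varnothing\rangle$, of $|0_L\rangle$, and of an encoded Hadamard eigenstate, with all shifts at most $0.1$ in each quadrature. Follow every encoded Clifford gate by teleportation through a Bell pair made from these qunaughts [11].

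With the exact target states, the shifts on a Bell pair are at most $0.1\sqrt2$, and a gate at most doubles them. Every measured shift is then at most $0.3\sqrt2<\sqrt\pi/2$, so the logical circuit is perfect [4,30]. Teleportation also restores small shifts whatever its input, so an imperfect ancilla causes logical errors only at adjacent locations.

Replacing the target states by their approximations is thus independent local noise of arbitrarily small strength. The threshold theorem covers such noise as well [24,25], so fault tolerance holds for every $\sigma^2>0$. Each conversion circuit is finite and depends continuously on small added shifts, so it can also be run on the cluster states described in the main text.
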